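\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\donerk}{\hfill$\diamondsuit$\smallskip}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
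\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Detecting $B$-groups on a single component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the composition factors of the Burnside biset functor are indexed by Bouc's $B$-groups. These are the finite groups $G$ for which a certain number $m_{G,N}$ vanishes for every minimal normal subgroup $N$. Bouc evaluated this number for abelian $N$. We evaluate it for nonabelian $N$, and so characterize all $B$-groups. The value is an integer: a M\"obius sum of numbers of homomorphisms from subgroups of $G/N$ to the automorphism group of \emph{one} component of $N$. The proof shares its focus on a single component with work of Piterman and Smith, and gives an exact formula for the factor which $N$ contributes to the probabilistic zeta function. It follows that this factor never has a simple zero at $s=1$. We also obtain a partial result on Brown's question about the Euler characteristic of the coset poset.
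\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper focuses on a single component, as Piterman and Smith \cite{PS} did for Quillen's Conjecture, in a problem about Burnside rings: deciding which finite groups are $B$-groups. We start with a short account of the outcome.

For a normal subgroup $N$ of a finite group $G$, set
\[ m_{G,N} := \frac{1}{|G|}\sum_{X\leq G,\ XN=G} |X|\,\mu(X,G), \]
where $\mu$ is the M\"obius function of the subgroup lattice. Then $G$ is a \emph{$B$-group} if $m_{G,N}=0$ for every minimal normal subgroup $N$. For abelian $N$ the number is known:

\begin{theorem}[{Bouc, \cite[Prop.~5.6.4]{Bou10}}]\label{thm:Bouc}
If $N$ is an abelian minimal normal subgroup with $c$ complements in $G$, then $m_{G,N}=1-c/|N|$.
\end{theorem}

\noindent
This decides the problem for solvable groups. For nonabelian $N$ no counterpart has been available. There the defining sum involves the subgroup lattices of almost-simple groups, together with the diagonal subgroups of their wreath products. We show that all of this cancels. A first form of the result is:

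\begin{corollary}\label{cor:first}
Let $N$ be a nonabelian minimal normal subgroup of $G$, and $L$ a component of $N$. Then $m_{G,N}$ is an integer, and it is zero unless $L$ is a section of $G/N$.
\end{corollary}

\noindent
In the language of \cite{PS}, this is an \emph{elimination} result: a test on one component rules out its whole orbit as an obstruction to being a $B$-group. When $L$ is a section of $G/N$, the number can be positive, negative or zero. Theorem~\ref{thm:main} gives its value in all cases.

\bigskip
\noindent
The rest of the Introduction gives the background and the precise statements.

\bigskip

Bouc introduced $B$-groups in \cite{Bou96}. The number $m_{G,N}$ is the scalar by which passing to $N$-orbits acts on the primitive idempotent $e^G_G$ of the rational Burnside algebra. The composition factors of the Burnside biset functor in characteristic zero correspond bijectively to the isomorphism classes of $B$-groups; see \cite[Ch.~5]{Bou10}. Each group $G$ has a largest quotient $\beta(G)$ which is a $B$-group. It is $G/N$, for any normal subgroup $N$ maximal subject to $m_{G,N}\neq 0$ \cite[Thm~5.4.11]{Bou10}.

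Earlier work on nonabelian $N$ has concentrated on solvable quotients $G/N$. Baumann \cite{Bau11} proved that $G/O_p(G)$ is cyclic if and only if the same holds for $\beta(G)$. Bouc \cite{Bou13} conjectured that $\beta$ likewise detects nilpotency, and he records Th\'evenaz's stronger proposal for solvability. Xu and Zhang \cite{XZ17} obtained cases of these statements, under restrictions on the composition factors. Our concern is an arbitrary quotient $G/N$, for which we know of no proposed value of $m_{G,N}$.

The number $m_{G,N}$ is also the value at $s=1$ of the Dirichlet polynomial
\[ P_{G,N}(s) := \sum_{X\leq G,\ XN=G} \frac{\mu(X,G)}{|G:X|^{s}} , \]
which is the factor contributed by $N$ to the probabilistic zeta function $P_G:=P_{G,G}$; see \cite{Hal36,Bro00}. Detomi and Lucchini \cite{DL03} reduced the study of these factors to groups with a unique minimal normal subgroup. For such groups, Jim\'enez-Seral \cite{JS08} expressed the terms of index prime to a given prime divisor of $|L|$ through the almost-simple group $\Aut_G(L)$. At $s=1$ the remaining terms cannot be discarded, and we determine them as well.

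\bigskip

We turn to the concrete consequences. The first one adds a test by outer automorphisms to Corollary~\ref{cor:first}.

\begin{corollary}\label{cor:outer}
Let $N$ and $L$ be as in Corollary~\ref{cor:first}, and let $R/N$ be the solvable radical of $G/N$. If some element of $R$ normalizes $L$ and induces a non-inner automorphism on it, then $m_{G,N}=0$.
\end{corollary}

The second one describes what survives in $\beta(G)$. For a set $\SSS$ of nonabelian simple groups, call a group \emph{$\SSS$-free} if it has no section in $\SSS$.

\begin{corollary}\label{cor:sections}
The groups $G$ and $\beta(G)$ have the same nonabelian simple sections. For every $\SSS$, the elements of Burnside rings which restrict to zero on all $\SSS$-free subgroups form a biset subfunctor.
\end{corollary}

\noindent
Thus $\beta$ detects $p$-solvability and $\pi$-separability, for all $p$ and $\pi$. (The extreme case, where $\SSS$ contains all the simple groups, is the statement of Th\'evenaz, which implies that of Bouc by \cite{Bou13}.)

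Our formula also applies at $s=-1$. Brown \cite{Bro00} asked whether $P_G(-1)$, which up to sign is the reduced Euler characteristic of the coset poset of $G$, can vanish. We do \emph{not} settle that question. We do eliminate chief factors with many components:

\begin{corollary}\label{cor:Brown}
For each nonabelian simple group $L$ there is an integer $t_0(L)$ with the following property. If every nonabelian chief factor $L^t$ of $G$ has $t\geq t_0(L)$, then $P_G(-1)\neq 0$. For $L=\PSL_2(p)$ with $p\geq 5$ prime, one can take $t_0(L)=2$.
\end{corollary}

\bigskip

We end the Introduction with the main theorem, which needs one definition.

\begin{definition}\label{def:kappa}
Let $N$ be a nonabelian minimal normal subgroup of $G$, and $L$ a component of $N$. Set $H:=N_G(L)$, and let $c:H\to\Aut(L)$ be the conjugation action. For $H\leq U\leq G$, let $\E(U)$ be the set of homomorphisms $\rho:U\to\Aut(L)$ such that:
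\begin{enumerate}
\item $N\leq\ker\rho$;
\item $\Inn(L)\leq\rho(U)$;
\item $\rho(h)\Inn(L)=c(h)\Inn(L)$ for all $h\in H$.
\end{enumerate}
By (2), $\Inn(L)$ acts freely on $\E(U)$ by conjugation. We write $\kappa(U):=|\E(U)|/|L|$ for the number of orbits.
\donerk
\end{definition}

\begin{theorem}\label{thm:main}
In the notation of Definition~\ref{def:kappa}, we have
\begin{equation}\label{eq:m}
 m_{G,N} = -\sum_{H\leq U\leq G}\mu(H,U)\,\kappa(U).
\end{equation}
More precisely, $P_{G,N}(s)=m_{G,N}\,|N|^{1-s}+O\bigl((s-1)^2\bigr)$ as $s\to 1$.

In particular, a finite group $G$ is a $B$-group if and only if each of its minimal normal subgroups $N$ satisfies one of the following:
\begin{enumerate}
\item $N$ is abelian, and has exactly $|N|$ complements in $G$;
\item $N$ is nonabelian, and the sum in \eqref{eq:m} is zero.
\end{enumerate}
\end{theorem}

\noindent
The right side of \eqref{eq:m} depends only on the quotient $G/N$, its subgroup $H/N$, and the action of $H/N$ on $L$ by outer automorphisms. The answer is a criterion rather than a list. Example~\ref{ex:regular} shows that a M\"obius function cannot be avoided in it.

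The second assertion shows that $P_{G,N}(s)$ never has a simple zero at $s=1$. For $G=N$ simple this was conjectured by Boston \cite{Bos96} and proved by Shareshian \cite{Sha98}.

Theorem~\ref{thm:main} comes from the more technical Theorem~\ref{thm:formula}, which is an exact formula for $P_{G,N}(s)$. In its proof, the classification of finite simple groups enters only through the solvability of $\Out(L)$, in Theorem~\ref{thm:almostsimple}.

\section{Notation and preliminaries}

All groups, and all sets on which they act, are finite. A simple group is always nonabelian, and we identify it with its group of inner automorphisms when this is convenient. We write $c_g(x)=gxg^{-1}$ and ${}^gX=c_g(X)$. The set of fixed points of $X$ on $\Sigma$ is $\Sigma^X$. The symbol $[\,\cdots]$ is $1$ if the enclosed statement holds, and $0$ otherwise.

We need two standard properties of $\mu$. The first is due to Weisner, and the second is the Gluck--Yoshida formula for $e^G_G$.

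\begin{lemma}\label{lem:mobius}
\begin{enumerate}
\item If $J\leq K<G$, then $\sum_{X:\,X\cap K=J}\mu(X,G)=0$.
\item If $Z\leq G$, then $\displaystyle\sum_{Y\leq G}\frac{\mu(Y,G)}{|G:Y|}\,\bigl|(G/Y)^Z\bigr|=[Z=G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from the identity $\sum_{X\geq J}\mu(X,G)=[J=G]$. For (1), this identity says that the indicated sums, added over all $J'$ with $J\leq J'\leq K$, give zero. Now use downward induction on $J$. For (2), the left side equals $|G|^{-1}\sum_{g\in G}\sum_{Y\geq{}^gZ}\mu(Y,G)$.
\end{proof}

For normal subgroups $N\leq M$ of $G$, we have the factorizations
\begin{equation}\label{eq:mult}
 m_{G,M}=m_{G,N}\,m_{G/N,M/N},\qquad P_G(s)=P_{G,N}(s)\,P_{G/N}(s);
\end{equation}
see \cite[Sec.~5.3]{Bou10} and \cite{Bro00}. If $N$ is an abelian minimal normal subgroup with $c$ complements, then $P_{G,N}(s)=1-c|N|^{-s}$.

Now fix $N\normal G$ and a complex number $s$. By a \emph{supplement} we mean a subgroup $X$ with $XN=G$. For a supplement $X$, set
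\[ f(X):=\sum_{Y\leq X,\ YN=G}\mu(Y,X)\,|Y\cap N|^s=|X\cap N|^s\,P_{X,X\cap N}(s). \]
So $f(G)=|N|^sP_{G,N}(s)$, while $f(X)=1$ if $X$ is a complement to $N$. \emph{Sums in which $f(X)$ appears always run over supplements $X$.}

\begin{lemma}\label{lem:count}
If $\Sigma$ is a $G$-set on which $N$ is transitive, then
\[ \sum_X f(X)\,|\Sigma^X|=|N|^s\,|\Sigma|^{1-s}. \]
\end{lemma}

\begin{proof}
Each stabilizer $G_\sigma$ is a supplement. M\"obius inversion gives
\[ \sum_{X\leq G_\sigma}f(X)=|G_\sigma\cap N|^s=(|N|/|\Sigma|)^s . \]
Add these equalities over $\sigma\in\Sigma$.
\end{proof}

Finally we recall a familiar fact about products of simple groups.

\begin{lemma}\label{lem:product}
If $C_1,\dots,C_t$ are distinct normal subgroups of a group $K$, with each $K/C_i$ simple, then $K\to\prod_i K/C_i$ is surjective.
\end{lemma}

\section{Discussion: the single-component method, via M\"obius inversion}

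This section compares our argument with that of \cite{PS}. None of it is needed for the proofs, and no theorem of \cite{PS} is used.

Segev \cite{Seg96} studied the poset of elementary abelian $p$-subgroups through the kernel of the action of $G$ on its components. Piterman and Smith restrict attention to the orbit of one component $L$. They map the poset of the corresponding kernel to a join, whose factors are built from the image $\Aut_G(L)$. An element which permutes the components centralizes only subgroups of a diagonal nature, and these miss a factor of the join. A Mayer--Vietoris sequence then shows that such elements cannot destroy the homology detected on the factors. What remains is a question about $\Aut_G(L)$, which they approach through the $p$-subgroups inducing outer automorphisms on $L$.

We also reduce to one component, but work by M\"obius inversion. Our first three steps are:

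\smallskip
\begin{quote}
(A) \ Supplements are detected on one component, or on one diagonal subgroup. Coinduced $G$-sets are the tool for this.
\end{quote}
\begin{quote}
(B) \ The proper supplements which meet $N$ in a product of diagonal subgroups cancel, under inversion over the overgroups of $N_G(L)$.
\end{quote}
\begin{quote}
(C) \ The complements to $N$ are counted directly.
\end{quote}
\smallskip

\noindent
Step (C) has no analogue in \cite{PS}. There the aim is to show that a homology group is nonzero, so a term which survives can be left unevaluated. Here we need an exact value, and the complements are precisely what produces the right side of \eqref{eq:m}.

These steps leave us with terms belonging to almost-simple groups. In Section~\ref{sec:almostsimple} we show that they vanish at $s=1$, using the $p$-subgroups which cover a normal $p$-group of outer automorphisms.

\section{The method, leading to a one-component formula}

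Throughout this section, $N$, $L$, $H$ and $c$ are as in Definition~\ref{def:kappa}. We write $t:=|G:H|$, so that $N\cong L^t$, and we let $\bar c:H\to\Out(L)$ be the map induced by $c$. For $H\leq U\leq G$, set $t_U:=|G:U|$ and
\[ \OO(U):=\{\text{homomorphisms }\alpha:U\to\Out(L)\text{ which extend }\bar c\,\}. \]
For $\alpha\in\OO(U)$, let $A_\alpha$ be the preimage of $\alpha(U)$ in $\Aut(L)$. This is an almost-simple group with socle $L$. Note that $\OO(H)=\{\bar c\}$, and $A_{\bar c}=\Aut_G(L)$.

Here is the main technical result.

\begin{theorem}\label{thm:formula}
For every complex number $s$,
\begin{align*}
 P_{G,N}(s)={}&\sum_{H\leq U\leq G}\mu(H,U)\,|L|^{(t-t_U)(1-s)}\sum_{\alpha\in\OO(U)}P_{A_\alpha,L}\bigl(1+t_U(s-1)\bigr)\\
 &-|N|^{1-s}\sum_{H\leq U\leq G}\mu(H,U)\,\kappa(U).
\end{align*}
\end{theorem}

The proof comes after two constructions.

\bigskip
\noindent
\emph{Preliminaries: coinduced sets and diagonal subgroups}
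\bigskip

Fix $U$ with $H\leq U\leq G$, and let $M_U$ be the product of the $U$-conjugates of $L$. It has $k:=|U:H|$ components, and $k\,t_U=t$. The components of $N$ correspond to the cosets $gH$, and those of ${}^gM_U$ to the cosets inside $gU$. Hence $N$ is the direct product of the $t_U$ conjugates of $M_U$.

For a $U$-set $\Gamma$, define
\[ \Co(\Gamma):=\{\xi:G\to\Gamma\ \mid\ \xi(ug)=u\,\xi(g)\text{ for all }u\in U,\ g\in G\}, \]
with $G$ acting by $(x\xi)(g)=\xi(gx)$.

\begin{lemma}\label{lem:coind}
Assume that $M_U$ is transitive on $\Gamma$, and that the other components of $N$ act trivially on $\Gamma$. Then:
\begin{enumerate}
\item $|\Co(\Gamma)|=|\Gamma|^{t_U}$, and $N$ is transitive on $\Co(\Gamma)$.
\item For each supplement $X$, the map $\xi\mapsto\xi(1)$ is a bijection $\Co(\Gamma)^X\to\Gamma^{X\cap U}$.
\item $\sum_X f(X)\,|\Gamma^{X\cap U}|=|N|^s\,|\Gamma|^{t_U(1-s)}$.
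\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_{t_U}$ represent the cosets $Ug$. The values $\xi(g_i)$ determine $\xi$, and they can be chosen freely. For $n\in N$ we have $(n\xi)(g_i)=c_{g_i}(n)\,\xi(g_i)$. So the factor $g_i^{-1}M_Ug_i$ of $N$ is transitive on the $i$-th coordinate, and it fixes the others. This gives (1).

For (2), note that $G=UX$. An $X$-fixed function satisfies $\xi(ux)=u\,\xi(1)$, and this formula defines a function exactly when $X\cap U$ fixes $\xi(1)$. Now (3) follows from Lemma~\ref{lem:count}.
\end{proof}

Next let $\D(U)$ be the set of \emph{diagonals} of $M_U$, meaning the subgroups which project isomorphically onto every component of $M_U$. A diagonal $D$ amounts to a family of isomorphisms $\iota^D_K:L\to K$, indexed by the components $K$ of $M_U$, with $\iota^D_L$ the identity. Namely, $D$ is the image of the map $\iota^D:x\mapsto\prod_K\iota^D_K(x)$.

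The group $U$ permutes $\D(U)$. For $u\in U$ and $D\in\D(U)$, define $a(u,D)\in\Aut(L)$ by $c_u\circ\iota^D=\iota^{{}^uD}\circ a(u,D)$. In coordinates this reads
\begin{equation}\label{eq:iota}
 c_u\circ\iota^D_K=\iota^{{}^uD}_{{}^uK}\circ a(u,D)\qquad\text{for all }K .
\end{equation}
We have $a(uv,D)=a(u,{}^vD)\,a(v,D)$. Taking $K=L$ in \eqref{eq:iota} shows that $a(h,D)=c(h)$ for $h\in H$. On the normalizer of $D$, the function $\rho_D:=a(-,D)$ is a homomorphism.

The next lemma is a form of the description of diagonal subgroups in \cite{GK84,AS85}. We include the proof.

\begin{lemma}\label{lem:diag}
\begin{enumerate}
\item Let $V\leq U$ satisfy $VN=U$. Then $D\mapsto\rho_D|_V$ is a bijection from $\D(U)^V$ to the set of homomorphisms $V\to\Aut(L)$ which agree with $c$ on $V\cap H$.
\item Each $N$-orbit on $\D(U)$ has $|L|^{k-1}$ members. The $U$-invariant $N$-orbits correspond bijectively to the members $\alpha$ of $\OO(U)$. On the orbit $\D_\alpha$ corresponding to $\alpha$, the automorphism $a(u,D)$ lifts $\alpha(u)$.
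\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $V$ is transitive on the components of $M_U$. If it normalizes $D$, and $\rho=\rho_D|_V$, then \eqref{eq:iota} gives
\begin{equation}\label{eq:recover}
 \iota^D_{{}^vL}=c_v\circ\rho(v)^{-1}\qquad(v\in V).
\end{equation}
So $\rho$ determines $D$. Conversely, suppose that $\rho$ is a homomorphism which agrees with $c$ on $V\cap H$. Then the right side of \eqref{eq:recover} depends only on ${}^vL$, so it defines a diagonal $D$. For $w\in V$ we get $c_w\circ\iota^D_{{}^vL}=\iota^D_{{}^{wv}L}\circ\rho(w)$. Thus $w$ normalizes $D$, and $\rho_D(w)=\rho(w)$.

(2) By \eqref{eq:iota}, conjugation by $N$ preserves each coset $\iota^D_K\Inn(L)$. Conjugation by a component $K\neq L$ of $M_U$ moves $\iota^D_K$ through the whole of its coset, and leaves the other maps unchanged. So an $N$-orbit is the same thing as a choice of such a coset for each $K\neq L$, and it has $|L|^{k-1}$ members.

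Suppose that the orbit is $U$-invariant. By \eqref{eq:iota} with $K=L$, the image $\alpha(u)$ of $a(u,D)$ in $\Out(L)$ is the same for all $D$ in the orbit. Hence $\alpha$ is a homomorphism extending $\bar c$. Regarding $\alpha(u)$ as a coset of $\Inn(L)$, we have
\begin{equation}\label{eq:recoverout}
 \iota^D_{{}^uL}\Inn(L)=c_u\circ\alpha(u)^{-1}\qquad(u\in U).
\end{equation}
So $\alpha$ determines the orbit.

Conversely, for $\alpha\in\OO(U)$ the right side of \eqref{eq:recoverout} depends only on ${}^uL$, so it defines an orbit $\D_\alpha$. Let $D\in\D_\alpha$ and $v\in U$. By \eqref{eq:iota},
\[ \iota^{{}^vD}_{{}^{vu}L}\in c_{vu}\circ\alpha(u)^{-1}\circ a(v,D)^{-1}\qquad(u\in U). \]
The case $u=v^{-1}$ shows that $a(v,D)$ lifts $\alpha(v)$. The general case then shows that ${}^vD\in\D_\alpha$.
\end{proof}

\begin{definition}\label{def:e}
For a supplement $X$, let $e_U(X)$ be the number of homomorphisms $X\cap U\to\Aut(L)$ which agree with $c$ on $X\cap H$, and whose image contains $\Inn(L)$.
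\donerk
\end{definition}

\bigskip
\noindent
\emph{The main argument}
\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We evaluate the double sum
\begin{equation}\label{eq:double}
 \sum_{H\leq U\leq G}\mu(H,U)\sum_X f(X)\,e_U(X)
\end{equation}
in two ways.

\smallskip
\noindent
\textbf{Claim (A).} For each $U$,
\[ \sum_X f(X)\,e_U(X)=|N|^s\,|L|^{(t-t_U)(1-s)}\sum_{\alpha\in\OO(U)}P_{A_\alpha,L}\bigl(1+t_U(s-1)\bigr). \]

Fix $\alpha\in\OO(U)$, and write $A:=A_\alpha$. For a subgroup $Y\leq A$ with $YL=A$, make $\Gamma:=\D_\alpha\times A/Y$ into a $U$-set by
\[ u\cdot(D,\gamma):=\bigl({}^uD,\ a(u,D)\gamma\bigr). \]
The components outside $M_U$ act trivially. The group $M_U$ is transitive on $\D_\alpha$, and each $D$ acts on its own fibre through $\Inn(L)$, hence transitively. So Lemma~\ref{lem:coind}(3) applies, and gives
\begin{equation}\label{eq:Y}
 \sum_X f(X)\sum_{D\in\D_\alpha^{X\cap U}}\bigl|(A/Y)^{\rho_D(X\cap U)}\bigr|
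 =|N|^s\bigl(|L|^{k-1}\,|A:Y|\bigr)^{t_U(1-s)} .
\end{equation}

Since $(X\cap U)N=U$, each group $\rho_D(X\cap U)$ here satisfies $\rho_D(X\cap U)L=A$. So it has no fixed point on $A/Y$ when $YL\neq A$. Multiply \eqref{eq:Y} by $\mu(Y,A)/|A:Y|$, and add over all $Y$ with $YL=A$. By Lemma~\ref{lem:mobius}(2), we obtain
\begin{multline*}
 \sum_X f(X)\cdot\bigl|\{D\in\D_\alpha^{X\cap U}:\rho_D(X\cap U)=A\}\bigr|\\
 =|N|^s\,|L|^{(t-t_U)(1-s)}\,P_{A,L}\bigl(1+t_U(s-1)\bigr).
\end{multline*}
The condition $\rho_D(X\cap U)=A$ is equivalent to $\rho_D(X\cap U)\geq\Inn(L)$. Also any diagonal normalized by $X\cap U$ lies in a $U$-invariant $N$-orbit. So adding over $\alpha$, and using Lemma~\ref{lem:diag} with $V=X\cap U$, proves the Claim.

\smallskip
\noindent
\textbf{Claim (B).} If $X$ is a supplement with $X\cap N\neq 1$, then
\[ \sum_{H\leq U\leq G}\mu(H,U)\,e_U(X)=[X=G]. \]

Since $X$ is transitive on the components of $N$, the projection $c(X\cap N)$ is nontrivial. If $\rho$ is counted by some $e_U(X)$, then $c(X\cap N)=\rho(X\cap N)$ is a subgroup of $\Inn(L)$ normalized by $\Inn(L)$. So either all the $e_U(X)$ vanish and $X\neq G$, in which case we are done, or $c(X\cap N)=\Inn(L)$. Assume the latter.

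Let $C$ be the kernel of $c$ on $X\cap N$, and set $U_X:=N_X(C)N$. We have $H\leq U_X$, because $X\cap H$ normalizes $C$. Also $X\cap U_X=N_X(C)$, because $X\cap N$ normalizes $C$. We check that
\[ e_U(X)=[U\leq U_X]. \]
If $\rho$ is counted by $e_U(X)$, then $C=N\cap\ker\rho$ is normal in $X\cap U$, so $U\leq U_X$. Moreover $\rho$ is unique, since
\[ \rho(x)\,c(y)\,\rho(x)^{-1}=c(xyx^{-1})\qquad(x\in X\cap U,\ y\in X\cap N), \]
and $\Inn(L)$ has trivial centralizer in $\Aut(L)$. Conversely, if $U\leq U_X$, then the conjugation action of $X\cap U$ on $(X\cap N)/C\cong L$ is such a homomorphism.

The sum in the Claim therefore equals $[U_X=H]$. Now the $X$-conjugates of $C$ are the kernels of the $t$ projections of $X\cap N$ onto the components, and there are $|G:U_X|$ of them. So $U_X=H$ if and only if these $t$ kernels are distinct. By Lemma~\ref{lem:product}, this holds if and only if $X\cap N=N$, that is, $X=G$.

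\smallskip
\noindent
\textbf{Claim (C).} For each $U$, the sum of $e_U(X)$ over the complements $X$ to $N$ is $|N|\,\kappa(U)$.

For a complement $X$ we have $X\cap U\cong U/N$. So the homomorphisms counted by $e_U(X)$ are the restrictions of those $\rho\in\E(U)$ which agree with $c$ on $X\cap H$. It suffices to show that each $\rho\in\E(U)$ arises in this way for exactly $|L|^{t-1}$ complements.

Make $\Gamma:=\Inn(L)$ into an $H$-set by $h\cdot\gamma:=c(h)\,\gamma\,\rho(h)^{-1}$. This is allowed by Definition~\ref{def:kappa}(3). Then $L$ acts regularly on $\Gamma$, and the other components act trivially. By Lemma~\ref{lem:coind}(1), applied with $H$ in place of $U$, the group $N$ acts regularly on $\Co(\Gamma)$. So all the point stabilizers are complements.

A complement $X$ has $c=\rho$ on $X\cap H$ exactly when $X\cap H$ fixes $1\in\Gamma$. By Lemma~\ref{lem:coind}(2), this holds exactly when $X$ fixes a function $\xi$ with $\xi(1)=1$. That function is then unique, and $X$ is its full stabilizer. There are $|L|^{t-1}$ functions with $\xi(1)=1$, which proves the Claim.

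\smallskip
We now finish the proof. By (B) and (C), and since $f(X)=1$ for complements, the double sum \eqref{eq:double} equals
\[ |N|^s\,P_{G,N}(s)+|N|\sum_{H\leq U\leq G}\mu(H,U)\,\kappa(U). \]
Compare this with the value given by (A), and divide by $|N|^s$.
\end{proof}

\section{Consequences of the formula for \texorpdfstring{$B$}{B}-groups}

In this section we deduce Theorem~\ref{thm:main} and its corollaries. We use Theorem~\ref{thm:almostsimple} of the next section, whose proof is independent of the present one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:almostsimple}, each term $P_{A_\alpha,L}(1+t_U(s-1))$ in Theorem~\ref{thm:formula} vanishes at $s=1$ to order at least two. Hence
\[ P_{G,N}(s)=-|N|^{1-s}\sum_{H\leq U\leq G}\mu(H,U)\,\kappa(U)+O\bigl((s-1)^2\bigr). \]
This gives the first two assertions. The description of $B$-groups follows on combining \eqref{eq:m} with Theorem~\ref{thm:Bouc}.
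\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:first} and~\ref{cor:outer}]
The right side of \eqref{eq:m} is an integer. If it is nonzero, then there is some $\rho$ in some $\E(U)$. So $L\leq\rho(U)$ is a section of $G/N$. Further, $\rho(R\cap U)$ is a solvable normal subgroup of the almost-simple group $\rho(U)$, and so it is trivial. By Definition~\ref{def:kappa}(3), every element of $R\cap H$ then induces an inner automorphism on $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sections}]
We first prove:
\begin{equation}\label{eq:same}
 \text{if }m_{G,M}\neq 0,\text{ then every simple section of }G\text{ is a section of }G/M .
\end{equation}
By \eqref{eq:mult} and induction on $|M|$, we may assume that $M$ is a minimal normal subgroup. A simple section of $G$ is a section of $G/M$ or of $M$. In the second case $M$ is nonabelian, and the section is also a section of a component $L$ of $M$. But $L$ is a section of $G/M$, by Corollary~\ref{cor:first}. This proves \eqref{eq:same}, and so the first assertion.

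For the second assertion, we must consider the virtual $G$-sets $u$ with $|u^X|=0$ for all $\SSS$-free $X\leq G$. The class of $\SSS$-free groups is closed under subgroups and quotients. So the usual formulas for fixed points show that this condition is preserved by restriction, induction, inflation and isomorphisms.

It remains to treat deflation, that is, passage to $N$-orbits for some $N\normal G$. Let $N\leq K\leq G$, and let $\Sigma$ be a $G$-set. Apply Lemma~\ref{lem:count}, with $s=1$ and with $K$ in place of $G$, to each $K$-invariant $N$-orbit of $\Sigma$. Adding the results gives
\[ \bigl|(\Sigma/N)^{K}\bigr|=\frac{1}{|N|}\sum_{X\leq K,\ XN=K}|X\cap N|\;m_{X,X\cap N}\;|\Sigma^X| . \]
This extends linearly to virtual $G$-sets. If $K/N$ is $\SSS$-free, then by \eqref{eq:same} only $\SSS$-free subgroups $X$ contribute to the right side. So deflation preserves the condition.
\end{proof}

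\begin{remark}[Computing $\beta(G)$]
If $m_{G,N}\neq0$, then $\beta(G)\cong\beta(G/N)$ \cite[Thm~5.4.11]{Bou10}. So one reaches $\beta(G)$ by repeatedly factoring out any minimal normal subgroup which fails both conditions of Theorem~\ref{thm:main}.
\donerk
\end{remark}

\section{Some properties of the almost-simple terms in the formula}\label{sec:almostsimple}

We begin with a vanishing statement for sums over subgroups. Its proof uses the pairing of chains of $p$-subgroups by Sylow subgroups of their stabilizers. This device is familiar from the work of Kn\"orr and Robinson \cite{KR89}, and from the contractibility of the orbit space of the $p$-subgroup complex \cite{Sym98}. The closest earlier statements are those of Baumann \cite{Bau11} and Shareshian \cite{Sha98}, which correspond to taking $M=G$.

\begin{proposition}\label{prop:chains}
Let $M\normal G$, and let $p$ be a prime. Let $\PP$ be a set of $p$-subgroups of $M$, closed under $G$-conjugation and under passing to larger $p$-subgroups of $M$. Assume that no member of $\PP$ is normal in $G$. Then
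\[ \sum_X|X|\,\mu(X,G)=0, \]
where $X$ runs over the subgroups which satisfy $XM=G$ and contain a member of $\PP$.
\end{proposition}

\begin{proof}
For $X\leq G$, set $w(X):=|X|\cdot[XM=G]$. Let $\C(X)$ be the set of chains $\sigma=(P_0<\dots<P_r)$, with $r=r(\sigma)\geq0$, of members of $\PP$ contained in $X$, such that every $P_i$ is normal in $P_r$. Write $X_\sigma$ for the stabilizer of $\sigma$ in $X$. We claim that
\begin{equation}\label{eq:chains}
 \sum_{\sigma\in\C(X)}(-1)^{r(\sigma)}\,w(X_\sigma)=w(X)\cdot[X\text{ contains a member of }\PP].
\end{equation}

We may assume that $X$ contains a member of $\PP$. On collecting the chains into $X$-orbits, the left side of \eqref{eq:chains} becomes
\[ |X|\sum_{\sigma\in\C(X)/X}(-1)^{r(\sigma)}\,[X_\sigma M=G]. \]
The top term $P_r$ of $\sigma$ is a normal $p$-subgroup of $X_\sigma\cap M$. Call $\sigma$ \emph{closed} if $P_r$ is a Sylow $p$-subgroup of $X_\sigma\cap M$.

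If $\sigma$ is not closed, append to it a Sylow $p$-subgroup $S$ of $X_\sigma\cap M$. This gives a closed chain $\sigma^+\in\C(X)$. By Sylow's theorem, its orbit depends only on the orbit of $\sigma$. We have $X_{\sigma^+}=N_{X_\sigma}(S)$, and so $X_{\sigma^+}M=X_\sigma M$ by the Frattini argument.

Conversely, let $\tau$ be closed with $r(\tau)\geq1$, and let $\sigma$ be obtained by removing its top term $S$. Then $S\leq X_\sigma\cap M$, and $S$ is a Sylow $p$-subgroup of its own normalizer in $X_\sigma\cap M$. Hence it is a Sylow $p$-subgroup of $X_\sigma\cap M$. So $\sigma$ is not closed, and $\tau$ is a choice for $\sigma^+$.

Thus the orbits cancel in pairs, except for those of closed chains with $r=0$. These chains are the Sylow $p$-subgroups $S$ of $X\cap M$. They lie in $\PP$, they form one orbit, and $N_X(S)M=XM$. This proves \eqref{eq:chains}.

Now multiply \eqref{eq:chains} by $\mu(X,G)$, and add over all $X\leq G$. The sum in the Proposition becomes
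\[ \sum_{\sigma\in\C(G)}(-1)^{r(\sigma)}\sum_{X\geq P_{r(\sigma)}}\mu(X,G)\,w(X\cap G_\sigma). \]
Each $G_\sigma$ contains $P_{r(\sigma)}$, and is a proper subgroup of $G$ by hypothesis. So each inner sum is zero, by Lemma~\ref{lem:mobius}(1) with $K=G_\sigma$.
\end{proof}

We apply this first to the $p$-subgroups which cover a group of outer automorphisms, and then to the $p$-subgroups of the socle.

\begin{theorem}\label{thm:almostsimple}
If $A$ is almost-simple with socle $L$, then $P_{A,L}(1)=P'_{A,L}(1)=0$.
\end{theorem}

\begin{proof}
Suppose first that $A=L$. By M\"obius inversion, $|L|\,P_L(1)$ is the number of elements which generate $L$, and this is zero.

Suppose next that $A>L$. The group $A/L\leq\Out(L)$ is solvable \cite[Thm~7.1.1]{GLS98}. So for some prime $p$ it has a nontrivial normal $p$-subgroup $M/L$. Let $\PP$ consist of the $p$-subgroups $P$ of $M$ with $PL=M$. None of them is normal in $A$, since $O_p(A)=1$. A subgroup $X$ satisfies $XL=A$ if and only if $XM=A$ and $X$ contains a member of $\PP$. So Proposition~\ref{prop:chains} gives $P_{A,L}(1)=0$.

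For the derivative, we use $|A:X|=|L|/|X\cap L|$ and $P_{A,L}(1)=0$ to get
\begin{align*}
 |A|\,P'_{A,L}(1)&=\sum_{XL=A}|X|\,\mu(X,A)\log|X\cap L|\\
 &=\sum_{p}\sum_{j\geq1}\ \log p\sum_{\substack{XL=A\\ p^j\text{ divides }|X\cap L|}}|X|\,\mu(X,A).
\end{align*}
Each innermost sum is zero by Proposition~\ref{prop:chains}, with $M=L$ and with $\PP$ the set of $p$-subgroups of $L$ of order at least $p^j$.
\end{proof}

\section{Elimination of chief factors with many components (for Brown's question)}

In this section we prove Corollary~\ref{cor:Brown}. The coset poset is known to be non-contractible \cite{SW16}, and indeed to have nonzero reduced rational homology \cite{GSW24}. Its reduced Euler characteristic was shown to be nonzero for solvable groups by Brown \cite{Bro00}, and for classical groups without graph automorphisms by Patassini \cite{Pat11}.

By \eqref{eq:mult}, $P_G(-1)$ is a product of factors $P_{\bar G,N}(-1)$, where $N$ is a minimal normal subgroup of a quotient $\bar G$ of $G$, one for each term of a chief series. An abelian $N$ contributes $1-c|N|\neq0$. A nonabelian $N$ is controlled by one of its components:

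\begin{proposition}\label{prop:congruence}
Let $N\cong L^t$ be a nonabelian minimal normal subgroup of $G$, and set $A:=\Aut_G(L)$. Then
\[ P_{G,N}(-1)\equiv P_{A,L}(1-2t)\pmod{|L|^{\max(2,t)}} . \]
\end{proposition}

\begin{proof}
Put $s=-1$ in Theorem~\ref{thm:formula}. All the values $P_{A_\alpha,L}(1-2t_U)$ are integers. The first sum has the term $P_{A,L}(1-2t)$ for $U=H$. If $U>H$, then $t\geq2$ and $t_U\leq t/2$, so the corresponding term is divisible by $|L|^t$. The remaining part of the formula is divisible by $|L|^{2t}$.
\end{proof}

We also use the following case of Evertse's theorem \cite[Thm~2]{Eve84}. Fix a finite set of primes, a prime $p$ in it, an integer $r\geq1$, and $\varepsilon>0$. Then there is a constant $C>0$ such that
\begin{equation}\label{eq:Evertse}
 |x_1+\dots+x_r|_p\ \geq\ C\,\max_i|x_i|_p\,\bigl(\max_i|x_i|\bigr)^{-\varepsilon}
\end{equation}
for all nonzero integers $x_i$ whose prime divisors lie in the given set, provided that no nonempty subsum is zero. Here $|\cdot|_p$ is the $p$-adic absolute value.

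\begin{proof}[Proof of Corollary~\ref{cor:Brown}]
Fix $L$, and a prime $p$ dividing $|L|$. There are only finitely many groups $A$ with $L\leq A\leq\Aut(L)$. So by Proposition~\ref{prop:congruence}, it is enough to show for each of them that $p^t$ does not divide $P_{A,L}(1-2t)$ when $t$ is large.

Collect the terms by index, and write $P_{A,L}(1-2t)=\sum_d a_d\,d^{2t-1}$. Here $d$ runs over certain divisors of $|L|$, the $a_d$ are nonzero integers independent of $t$, and $a_1=1$. For large $t$ no nonempty subsum is zero, since its largest $d$ dominates. Choose $\varepsilon>0$ with $|L|^{2\varepsilon}<p$. By \eqref{eq:Evertse}, there is a constant $C'>0$ such that
\[ |P_{A,L}(1-2t)|_p\ \geq\ C'\,|L|^{-2\varepsilon t}\ >\ p^{-t} \]
for all large $t$. This proves the first assertion.

Now let $L=\PSL_2(p)$ with $p\geq5$, and let $t\geq2$. Any two distinct Sylow $p$-subgroups generate $L$. So a proper supplement $Y$ to $L$ in $A$ of index prime to $p$ contains a unique Sylow $p$-subgroup $S$ of $L$. Then $Y$ and all its proper overgroups lie in $N_A(S)$. Hence $\mu(Y,A)=0$ unless $Y=N_A(S)$, in which case $\mu(Y,A)=-1$. There are $p+1$ such normalizers, each of index $p+1$. Therefore
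\[ P_{A,L}(1-2t)\equiv 1-(p+1)^{2t}\pmod{p^{2t-1}} . \]
The right side has $p$-adic valuation $1+v_p(t)$, which is less than $t$. So $p^t$ does not divide $P_{A,L}(1-2t)$.
\end{proof}

\begin{remark}
The general bound $t_0(L)$ is ineffective, as is the constant in \eqref{eq:Evertse}. A positive answer to Brown's question would follow if $|L|^{\max(2,t)}$ never divided $P_{A,L}(1-2t)$. We have not proved this.
\donerk
\end{remark}

\section{The criterion for certain wreath products}

We close with some examples of Theorem~\ref{thm:main}. In each of them, $N$ is the socle of $G$, and it is the unique minimal normal subgroup. So $G$ is a $B$-group exactly when $m_{G,N}=0$.

\begin{example}
Let $G:=\Sym_n\wr\Sym_t$, with $n\geq5$ and $t\geq1$. The solvable radical of $G/N$ contains the base group $C_2^t$, which induces a non-inner automorphism on $L=\Alt_n$. By Corollary~\ref{cor:outer}, $G$ is always a $B$-group.
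\donerk
\end{example}

\begin{example}
Let $G:=\Alt_n\wr\Alt_t$, with $n\geq5$ and $t\geq3$. Here $H/N\cong\Alt_{t-1}$ is maximal in $G/N\cong\Alt_t$, and $\bar c$ is trivial. So $m_{G,N}=\kappa(G)-\kappa(H)$. A homomorphism from an alternating group to $\Aut(L)$, with image containing $L$, must be an isomorphism onto $L$. Hence
\[ m_{G,N}=\begin{cases}\phantom{-}|\Out(\Alt_n)|&\text{if }t=n,\\ -|\Out(\Alt_n)|&\text{if }t=n+1,\\ \phantom{-}0&\text{otherwise.}\end{cases} \]
Thus $G$ is a $B$-group if and only if $t\notin\{n,n+1\}$. For $t=n+1$ we get $\beta(G)\cong\Alt_{n+1}$. So in Corollary~\ref{cor:sections}, ``sections'' cannot be replaced by ``composition factors''.
\donerk
\end{example}

\begin{example}\label{ex:regular}
Let $G:=L\wr L$, for the regular action of a simple group $L$. Then $H=N$. We have $\kappa(G)=|\Out(L)|$, while $\kappa(U)=0$ for $U<G$. Hence
\[ m_{G,N}=-\mu(1,L)\,|\Out(L)| . \]
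So $G$ is a $B$-group if and only if the M\"obius number of $L$ is zero. Hall \cite{Hal36} computed $\mu(1,\Alt_5)=-60$ and $\mu(1,\PSL_2(7))=0$. Therefore the regular wreath product of $\PSL_2(7)$ with itself is a $B$-group. That of $\Alt_5$ with itself is not: it has $m_{G,N}=120$.
\donerk
\end{example}

\end{document}
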